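# Expectation propagation is asymptotically exact in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expectation propagation (EP) is known empirically to give accurate approximations of posterior distributions, but its general guarantees concern a fixed number of parameters. We study generalized linear models with a Gaussian prior and log-concave likelihood factors of bounded curvature, where the number of parameters $p$ may be proportional to, or larger than, the number of observations $n$. We prove that an EP fixed point is asymptotically exact whenever the off-diagonal entries of each power of its own hat matrix have fourth powers summing to $o(n)$. The errors in the log marginal likelihood, the posterior mean and covariance, and the marginals of the linear predictors then vanish per observation. The design and the responses are deterministic, and neither a correct model nor weak coupling is assumed. We also characterize the designs on which EP is asymptotically exact for all such likelihoods, and show that they include designs with independent sub-Gaussian rows. The proof applies stochastic localization along a path of Newton steps that starts at the EP solution.

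## 1 Introduction

### 1.1 Main objectives

Let $X\in\mathbb R^{n\times p}$ have rows $x_i^\top$, and let $\ell_i(z)=\ell(y_i\mid z)$ be the negative log-likelihood of the $i$th response. After whitening a Gaussian prior, the posterior is

$$
\pi(d\beta)=\frac1Z\exp\Big\{-\sum_{i=1}^n\ell_i(x_i^\top\beta)\Big\}\,\mathrm N(0,I_p)(d\beta). \tag{1}
$$

Examples are Bayesian logistic and probit regression, and Gaussian process classification with kernel matrix $K=XX^\top$. The usual targets are the marginal likelihood $Z$, the moments of $\beta$, the marginals of $f=X\beta$, and the leave-one-out predictive distributions.

Expectation propagation [21, 22] approximates all of these at once. It treats the law of $f_i$ given the other observations as Gaussian, and obtains this law from a single fit by a rank-one update. In comparisons with Monte Carlo, EP is often far more accurate than the Laplace approximation [6, 17]. Opper and Winther [22] derived its equations by a cavity argument for densely connected models with arbitrary couplings. To our knowledge, it has remained open whether, and for which designs, that argument is correct when $p$ is comparable with $n$. In this regime every observation has leverage of order one, and the marginals of $f$ do not become Gaussian.

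We answer this question for log-concave factors of bounded curvature. Our view of the EP cavity draws on the approximate leave-one-out (ALO) method of Rahnama Rad and Maleki [25]. They replace a refit by one Newton step, evaluate the step by the Woodbury formula, and control its error by the $\ell_4$ norm of the response of the fit to one observation. This norm can be small even when the $\ell_2$ norm is not. Their results concern minimizers. We show that the same norm governs the integral in (1).

Our contributions are the following.

1. Theorem 1 bounds the error of any EP fixed point in terms of an $\ell_4$ quantity computed from that fixed point. No probability model for the data is involved.
2. Theorem 2 shows that EP is asymptotically exact for all admissible likelihoods if and only if the weighted hat matrices of the design are small off the diagonal in $\ell_4$.
3. Theorem 3 verifies this condition for independent sub-Gaussian rows with dependent coordinates. The conclusion holds simultaneously for all responses and all fixed points.

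### 1.2 Relevant work

Dehaene and Barthelmé [8, 9] bounded the error of EP and proved its asymptotic exactness as $n\to\infty$ in fixed dimension, where the posterior itself becomes Gaussian. Opper, Paquet and Winther [23] expanded the error in cumulants. Their leading terms contain third and higher powers of the off-diagonal correlations, which suggests a condition like ours, but they do not bound the remainder. Çakmak and Opper [5] simplified the EP equations using free probability. Vehtari et al. [29] assessed EP cavities numerically as leave-one-out distributions.

For random designs, limits of free energies and posterior marginals are known in many cases. These include designs with independent entries [2, 3, 24, 26] and rotationally invariant designs at high temperature [19]. Such results use a specific ensemble and a generative model for the responses. Another line of work describes the iterates of EP and related algorithms on random or structured matrices [10, 15, 31, 32], which does not by itself compare them with the posterior. Our condition on the powers of a matrix resembles that of Dudeja, Sen and Lu [10], but we need neither random signs nor a constant diagonal.

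For deterministic log-concave models, the closest result we know is that of Lacker, Mukherjee and Yeung [18]. They show that the naive mean-field approximation has error $o(n)$ when the *squares* of the off-diagonal interactions sum to $o(n)$. This fails for a Gaussian design with $p$ proportional to $n$. Our theorem is a counterpart for EP, with fourth powers in place of squares.

The proof borrows three ideas.

* Stochastic localization is due to Eldan [13]. El Alaoui, Montanari and Sellke [12] combined it with mean-field free energies.
* Random increments governed by the Hessian of such a free energy appear in Subag [28] and in Jekel, Sandhu and Shi [16].
* Expanding a resolvent in centered single-site terms is the coherent potential method [27].

The new steps are the localization schedule of Lemma 2, the $\ell_4$ estimate of Lemma 4 for dependent diagonal matrices, and their combination in Lemma 5.

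Section 2 defines EP and relates it to ALO. Section 3 states the assumptions and results, and Section 4 discusses their limits. All proofs are in Appendix A.

### 1.3 Notation

We write $|x|$ for the Euclidean norm, $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, and $\|A\|_4^4=\sum_{i,j}A_{ij}^4$. The matrix $\operatorname{off}A$ is $A$ with its diagonal set to zero, and $\operatorname{diag}A$ is the vector of diagonal entries. Entrywise matrix products are denoted by $\odot$. Operations on vectors are coordinatewise, and a vector used as a matrix stands for the corresponding diagonal matrix. Dots denote derivatives of the losses. The distances $W_2$ and $\mathrm{TV}$ are the quadratic Wasserstein and total variation distances. Finally, for $d\in\mathbb R^n$,

$$
\Sigma(d)\triangleq X(I+X^\top dX)^{-1}X^\top .
$$

## 2 Expectation propagation and approximate leave-one-out

### 2.1 Fixed points

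EP replaces $e^{-\ell_i(z)}$ by $e^{\eta_iz-\lambda_iz^2/2}$. This gives a Gaussian law $q$ with covariance $\hat V=(I+X^\top\lambda X)^{-1}$ and mean $\hat b=\hat VX^\top\eta$. Put $\hat m=X\hat b$ and $v=\operatorname{diag}\Sigma(\lambda)$.

Removing the $i$th Gaussian factor leaves the *cavity* law of $f_i$,

$$
q_{/i}=\mathrm N(h_i/c_i,\,1/c_i),\qquad c_i=1/v_i-\lambda_i,\qquad h_i=\hat m_i/v_i-\eta_i .
$$

Restoring the true factor gives the *tilted* law

$$
\nu_i(dz)\propto\exp\{-\ell_i(z)+h_iz-c_iz^2/2\}\,dz .
$$

The pair $(\eta,\lambda)$ is a *fixed point* if $q$ and all cavities are proper and each $\nu_i$ has mean $\hat m_i$ and variance $v_i$. With

$$
\varphi_i(a,\rho)\triangleq\log\int e^{-\ell_i(z)+az-\rho z^2/2}\,dz,
$$

the EP estimate of the marginal likelihood is

$$
\log Z_{\rm EP}=\tfrac12\eta^\top\hat m+\tfrac12\log\det\hat V+\sum_i\Big[\varphi_i(h_i,c_i)-\frac{\hat m_i^2}{2v_i}-\tfrac12\log(2\pi v_i)\Big]. \tag{2}
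$$

### 2.2 The leave-one-out formula

Let $\hat\beta$ be the posterior mode and $d_i=\ddot\ell_i(x_i^\top\hat\beta)$. The ALO prediction of [25] is

$$
x_i^\top\hat\beta+\dot\ell_i(x_i^\top\hat\beta)\,\frac{\Sigma(d)_{ii}}{1-d_i\Sigma(d)_{ii}} . \tag{3}
$$

We call the last fraction the *ALO weight*. At an EP fixed point, integration by parts gives

$$
h_i-c_i\hat m_i=\mathrm E_{\nu_i}\dot\ell_i,\qquad \hat b=-X^\top(h-c\hat m). \tag{4}
$$

The cavity mean is therefore $\hat m_i+(\mathrm E_{\nu_i}\dot\ell_i)\,v_i/(1-\lambda_iv_i)$. This is formula (3) with an averaged slope and with curvature $\lambda_i$. The cavity variance is the ALO weight itself.

## 3 Theoretical Results in High Dimensions

### 3.1 Assumptions

Fix $L\ge1$ and set $\kappa=1/(2L)$.

**Assumption 1.** $\|K\|\le L$, and $K_{ii}\ge1/L$ for every $i$.

This is the usual proportional scaling, in which the linear predictors have prior variance of order one. The matrix $K$ may be singular.

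**Assumption 2.** Each $\ell_i$ is twice continuously differentiable, with $0\le\ddot\ell_i\le L$.

The logistic, probit and pseudo-Huber losses qualify for every value of the response. So does any log-concave factor convolved with a Gaussian of variance at least $1/L$.

**Lemma 1.** *Under Assumptions 1 and 2 a fixed point exists, and every fixed point has $\lambda\in[0,L]^n$.*

We do not assume that the fixed point is unique. For a given one, define its hat matrix and the associated $\ell_4$ quantities by

$$
\omega\triangleq\lambda+\kappa,\qquad H\triangleq\omega^{1/2}\Sigma(\lambda)\,\omega^{1/2},\qquad \mathfrak d_k\triangleq\max_{1\le j\le k}\frac1n\|\operatorname{off}H^j\|_4^4 .
$$

Up to symmetrization and the shift $\kappa$, $H$ is the generalized hat matrix of [25], evaluated at the EP curvatures. Computing $\mathfrak d_k$ from $H$ takes fewer than $k$ matrix multiplications.

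### 3.2 Main theoretical result

Let $\pi_i$ be the law of $f_i$ under $\pi$. Let $\pi_{/i}$ be its law when $\ell_i$ is omitted from (1).

**Theorem 1.** *For every $L\ge1$ and $\varepsilon>0$ there are $k$ and $\delta>0$, not depending on $n$ or $p$, with the following property. Under Assumptions 1 and 2, every EP fixed point with $\mathfrak d_k\le\delta$ satisfies*

$$
\frac1n\sum_{i=1}^nW_2^2(\pi_i,\nu_i)\le\varepsilon, \tag{5}
$$

$$
\frac1n|\mathrm E_\pi\beta-\hat b|^2+\frac1n\|\operatorname{Cov}_\pi(\beta)-\hat V\|_F^2\le\varepsilon, \tag{6}
$$

$$
\frac1n|\log Z-\log Z_{\rm EP}|\le\varepsilon. \tag{7}
$$

The proof is in Section A.3. The constant $L$ is arbitrary, and $\|\operatorname{off}H\|_F^2$ may be of order $n$. The theorem also justifies the use of cavities for Bayesian cross validation.

**Corollary 1.** *The constants $k,\delta$ can be chosen so that, if in addition $\sum_i\dot\ell_i(\hat m_i)^2\le Ln$, then*

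$$
\frac1n\sum_{i=1}^n\mathrm{TV}(\pi_{/i},q_{/i})\le\varepsilon .
$$

The additional condition always holds for logistic regression.

### 3.3 Designs on which EP is exact

Consider a sequence of designs satisfying Assumption 1 with a common $L$. Call it *delocalized* if

$$
\sup_{d\in[0,L']^n}\|\operatorname{off}\Sigma(d)\|_4^4=o(n)\qquad\text{for every }L'<\infty . \tag{8}
$$

**Theorem 2.** *The following are equivalent.*

(a) *The sequence is delocalized.*

(b) *For every $L'$, every choice of $C^2$ losses with $0\le\ddot\ell_i\le L'$, and every choice of fixed points, $\sum_iW_2^2(\pi_i,\nu_i)=o(n)$.*

*When they hold, the left sides of (5)–(7) tend to zero, uniformly over these losses and fixed points for each $L'$.*

**Theorem 3.** *Let the rows be independent, with $\mathrm E\,e^{u^\top x_i}\le e^{L|u|^2/(n+p)}$ for all $u\in\mathbb R^p$. Suppose that $\Pr(\min_i|x_i|^2\ge1/L)\to1$ as $n\to\infty$. Then (8) holds in probability. Consequently, the left sides of (5)–(7) tend to zero in probability, uniformly over all losses satisfying Assumption 2 and all fixed points.*

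In particular, the responses may be chosen after the design has been seen.

## 4 Concluding Remarks

For log-concave factors of bounded curvature, the Gaussian cavity assumption of EP is correct for all likelihoods exactly when the design is delocalized in $\ell_4$. For a particular dataset, a sufficient condition can be read from the EP output.

The results have three limitations. They control averages over observations, not the worst observation. The proof gives no useful rate for $\delta$ in terms of $\varepsilon$. Finally, they concern fixed points, and do not show that a given EP iteration converges. Sharp rates, and losses of unbounded curvature such as the Poisson loss with exponential link, remain to be studied.

## A Proofs

### A.1 Standard facts

**Log-concave laws.** If a density $e^{-U}$ has $0\prec A\preceq\nabla^2U\preceq B$, then its covariance lies between $B^{-1}$ and $A^{-1}$. These are the Cramér–Rao and Brascamp–Lieb inequalities [4]. The $j$th absolute central moment of a log-concave law on $\mathbb R$ is at most $C_j\operatorname{Var}^{j/2}$ [20].

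**Matrices.** Since $\kappa X^\top X\preceq I/2$, we have $\|\Sigma(d)\|\le2L$ for $d\ge-\kappa$. For such $d$ and $\tilde d$,

$$
\Sigma(d)-\Sigma(\tilde d)=-\Sigma(\tilde d)(d-\tilde d)\Sigma(d),\qquad\|\Sigma(d)-\Sigma(\tilde d)\|_F\le4L^2|d-\tilde d| . \tag{9}
$$

For $d\ge0$,

$$
\Sigma(d)\preceq(d+\kappa)^{-1},\qquad \Sigma(d)_{ii}\ge\frac{1}{L(1+L\max_jd_j)},\qquad\frac1{\Sigma(d)_{ii}}-d_i\ge\frac1L . \tag{10}
$$

The first bound follows from $X^\top(d+\kappa)X\preceq I+X^\top dX$. By the Woodbury formula, the left side of the third is the reciprocal of $x_i^\top(I+\sum_{j\ne i}d_jx_jx_j^\top)^{-1}x_i\le K_{ii}$.

**Scalar families.** For $\rho>0$, let $\psi_i(m,\rho)=\sup_a\{am-\varphi_i(a,\rho)\}$, with maximizer $a_i(m,\rho)$. The law proportional to $e^{-\ell_i(z)+a_iz-\rho z^2/2}$ has mean $m$. Denote its variance by $g_i(m,\rho)$ and its central moments by $\mu_j$. Then

$$
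\frac1{\rho+L}\le g_i\le\frac1\rho . \tag{11}
$$

Differentiation gives

$$
\partial_m\psi_i=a_i,\qquad\partial_\rho\psi_i=\tfrac12(m^2+g_i),\qquad\partial_ma_i=\frac1{g_i},\qquad\partial_\rho a_i=m+\frac{\mu_3}{2g_i},
$$

$$
\partial_mg_i=\frac{\mu_3}{g_i},\qquad\partial_\rho g_i=\frac{\mu_3^2}{2g_i}-\frac{\mu_4-g_i^2}2 .
$$

In particular,

$$
\partial_\rho a_i+\tfrac12g_i^2\,\partial_m^2a_i=m . \tag{12}
$$

For $\rho$ in a compact subset of $(0,\infty)$, the function $g_i$ is Lipschitz and has bounded $m$-derivatives of every order. The bounds depend only on $L$, the order and that subset.

**Localization** [11, 13]. Let $r(t)\in\mathbb R^n$ be $C^1$, with $r(0)=0$ and $r'>0$. Define

$$
\Phi(\theta,t)=\log Z+\log\mathrm E_\pi\exp\{\theta^\top f-\tfrac12f^\top r(t)f\},\qquad M=\nabla_\theta\Phi,\qquad\Gamma=\nabla_\theta^2\Phi .
$$

Thus $M$ and $\Gamma$ are the mean and covariance of $f$ under the tilted posterior, and

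$$
\partial_t\Phi=-\tfrac12\sum_ir_i'(\Gamma_{ii}+M_i^2),\qquad\Gamma\preceq\Sigma(r)\preceq(r+\kappa)^{-1}. \tag{13}
$$

Let $B$ be a standard Brownian motion in $\mathbb R^n$, and let

$$
d\theta^*=r'M(\theta^*,t)\,dt+\sqrt{r'}\,dB,\qquad\theta^*_0=0 . \tag{14}
$$

This process has the law of $r(t)f+\int_0^t\sqrt{r'}\,d\tilde B$, where $f$ is drawn from the posterior independently of the Brownian motion $\tilde B$. In that representation, $M^*_t=M(\theta_t^*,t)$ and $\Gamma^*_t=\Gamma(\theta_t^*,t)$ are the conditional mean and covariance of $f$ given the path up to time $t$. Moreover, $dM^*=\Gamma^*\sqrt{r'}\,dB$.

Apply the same construction to the scalar law $\nu_i$, with $\rho\ge c_i$ as time. The conditional mean solves $d\bar m=g_i(\bar m,\rho)\,dB_\rho$, starting from $\hat m_i$. Its mean squared error is $e_i(\rho)=\mathrm E\,g_i(\bar m,\rho)$, and

$$
e_i(c_i)=v_i,\qquad \partial_\rho e_i=-\mathrm E\,g_i(\bar m,\rho)^2,\qquad e_i(\infty)=0 . \tag{15}
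$$

### A.2 Proof of Lemma 1

At a fixed point, $1/(c_i+\lambda_i)=g_i(\hat m_i,c_i)$. Hence (11) gives $\lambda_i\in[0,L]$.

For existence, take $\lambda\in[0,L]^n$ and form $v$ and $c$. By (10), $c\ge1/L$. Let $b$ minimize

$$
\tfrac12|b|^2+\sum_i\big[\psi_i(x_i^\top b,c_i)-\tfrac12c_i(x_i^\top b)^2\big],
$$

which is strongly convex by (11). Put $m=Xb$ and $\lambda_i^+=1/g_i(m_i,c_i)-c_i\in[0,L]$.

The map $\lambda\mapsto\lambda^+$ is continuous, so Brouwer's theorem gives a point with $\lambda^+=\lambda$. There $g_i=v_i$. Set $h_i=a_i(m_i,c_i)$ and $\eta=m/v-h$. The first-order condition for $b$ reads $b=X^\top(\eta-\lambda m)$, so $b=\hat b$ and $(\eta,\lambda)$ is a fixed point. ∎

### A.3 Proof of Theorem 1

#### A.3.1 Roadmap of the proof

If the theorem were false, there would be a sequence of counterexamples with the same $L$ and $\varepsilon$, and with $\mathfrak d_k\to0$ for every $k$. It therefore suffices to show that the left sides of (5)–(7) vanish along any sequence with $\mathfrak d_k\to0$ for all $k$.

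Here $o(n)$ means $n$ times a quantity that tends to zero along the sequence. It is uniform in $t\in[0,T]$ for each fixed $T$. Constants $C$ depend only on $L$, and constants $C_T$ also on $T$. Primes denote time derivatives.

We first choose a rate $r(t)$ at which to reveal noisy observations of $f$. We then update the EP mean by Newton steps as the noise arrives. The $\ell_4$ condition makes the ALO weights along this path nearly deterministic, so each coordinate follows the scalar localization of $\nu_i$. At large times the conditional posterior is concentrated, and the path agrees with the exact conditional mean. A backward estimate carries this agreement to time zero.

#### A.3.2 The localization schedule

Extend $v$ and $c$ to $t\ge0$ by

$$
w(t)=\lambda+t\omega,\qquad\Sigma_t=\Sigma(w(t)),\qquad v(t)=\operatorname{diag}\Sigma_t,\qquad c(t)=1/v(t)-w(t).
$$

Let $W=\operatorname{off}\Sigma_t$ and $N=W\omega W$. By (9), $-v'=\operatorname{diag}(\Sigma_t\omega\Sigma_t)$. Hence

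$$
-v'=v^2(c'+\omega),\qquad\operatorname{diag}N=v^2c',\qquad0\le c'\le C_T . \tag{16}
$$

We also have

$$
\omega^{1/2}\Sigma_t\,\omega^{1/2}=H(I+tH)^{-1},\qquad0\preceq H\preceq I . \tag{17}
$$

The matrix in (17) and its square can be approximated in operator norm by polynomials in $H$, uniformly for $t\le T$. Also, $\|A\|_4^4\le n\|A\|^4$ for every $n\times n$ matrix $A$, and $\operatorname{off}N=\operatorname{off}(\Sigma_t\omega\Sigma_t)-v\omega W-W\omega v$. Since $\kappa\le\omega\le L+\kappa$, it follows that

$$
\|W\|_4^4+\|\operatorname{off}N\|_4^4=o(n). \tag{18}
$$

By (15), the equation $e_i(\rho_i(t))=v_i(t)$ defines a $C^1$ function $\rho_i$ with $\rho_i(0)=c_i(0)$. Set

$$
r(t)\triangleq\rho(t)-c(t).
$$

Write $\bar m_i(t)$ for the scalar process at time $\rho_i(t)$, and $\bar g_i=g_i(\bar m_i(t),\rho_i(t))$. Thus $\mathrm E\bar g=v$.

**Lemma 2.** *For all $t\ge0$,*

$$
\kappa\le r'\le\omega,\qquad w-L\le r\le w,\qquad\omega-\frac{c'\operatorname{Var}\bar g}{v^2}=\frac{r'\,\mathrm E\bar g^2}{v^2}\ge\kappa .
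$$

*Proof.* Taking expectations in (11) gives $\rho\le1/v\le\rho+L$, which is the second claim. By (15) and (16),

$$
(r'+c')\,\mathrm E\bar g^2=-v'=v^2(c'+\omega).
$$

This gives the equality in the third claim, and also

$$
r'=\omega-(-v')\Big(\frac1{v^2}-\frac1{\mathrm E\bar g^2}\Big).
$$

Since $v^2\le\mathrm E\bar g^2\le v/\rho$, the last bracket lies between $0$ and $(1/v-\rho)/v=(w-r)/v$. Hence $r'\le\omega$.

By (10), $\Sigma_t(w+\kappa)\Sigma_t\preceq\Sigma_t$. Since $w+\kappa=(1+t)\omega$, we get $-v'\le v/(1+t)$. Therefore

$$
r'\ge\omega-\frac{w-r}{1+t}=\frac{r+\kappa}{1+t}.
$$

This inequality says that its right side is nondecreasing. That side starts at $\kappa$, so $r'\ge\kappa$. The inequality in the third claim follows from $\mathrm E\bar g^2\ge v^2$. ∎

In particular, both $r+\kappa$ and $\rho$ are at least $\kappa(1+t)$.

#### A.3.3 The Newton path

For $m\in\mathbb R^n$, abbreviate $g_i=g_i(m_i,\rho_i(t))$ and $a_i=a_i(m_i,\rho_i(t))$. Define

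$$
D=1/g-c\in[r,r+L],\qquad S=\Sigma(D).
$$

Let $b_0=\hat b$, let $m_t=Xb_t$, and let

$$
db=(I+X^\top DX)^{-1}X^\top\sqrt{r'}\,dB,\qquad\text{so that}\qquad dm=S\sqrt{r'}\,dB . \tag{19}
$$

On $[0,T]$ the coefficients are bounded and Lipschitz. Define

$$
\sigma^2=\operatorname{diag}(Sr'S),\qquad\zeta=\tfrac12(\partial_m^2a)(\sigma^2-g^2\rho'),
$$

$$
d\theta=(r'm+\zeta)\,dt+\sqrt{r'}\,dB,\qquad\theta_0=0 . \tag{20}
$$

Itô's formula and (12) give $d(a-cm)=D\,dm+(r'm+\zeta)\,dt$. With the initial condition (4), this yields

$$
b+X^\top(a-cm)=X^\top\theta . \tag{21}
$$

Thus $b_t$ maximizes the concave function

$$
\begin{aligned}F(b,\theta,t)={}&\theta^\top Xb-\tfrac12|b|^2-\sum_i\big[\psi_i(x_i^\top b,\rho_i)-\tfrac12c_i(x_i^\top b)^2\big]\\&-\tfrac12\log\det(I+X^\top wX)-\tfrac12\sum_i\log(2\pi v_i),\end{aligned}
$$

and (19) is the Newton step for the incoming noise. At time zero,

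$$
\eta^\top\hat m=|\hat b|^2+\hat m^\top\lambda\hat m,\qquad h^\top\hat m=\hat m^\top c\,\hat m-|\hat b|^2 .
$$

Substituting these into (2) gives $F(\hat b,0,0)=\log Z_{\rm EP}$.

**Lemma 3.** *For $t\le T$ and smooth $G$ with bounded derivatives,*

$$
\mathrm E|G(m_t)-\mathrm EG(m_t)|^j\le C_T\,\mathrm E|\nabla G(m_t)|^j,\qquad j=2,4 .
$$

*Proof.* By (9), $S\sqrt{r'}$ is $C_T$-Lipschitz in $m$ for the Frobenius norm. Two solutions with the same noise, started at $x$ and $y$ at time $s$, therefore satisfy $\mathrm E|m_t^x-m_t^y|^2\le C_T|x-y|^2$.

Let $P_{s,t}$ be the transition operator. Differentiating and applying Cauchy–Schwarz gives $|\nabla P_{s,t}G|^2\le C_TP_{s,t}|\nabla G|^2$. By Itô's formula,

$$
\operatorname{Var}G(m_t)=\int_0^t\mathrm E\big|\sqrt{r'}\,S\,\nabla P_{s,t}G(m_s)\big|^2ds\le C_T\,\mathrm E|\nabla G(m_t)|^2 .
$$

For $j=4$, apply this inequality to $(G-\mathrm EG)^2$, after truncation, and use Cauchy–Schwarz. ∎

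#### A.3.4 An $\ell_4$ bound for alternating products

Fix $t\le T$. Call a random diagonal matrix *centered* if its $i$th entry is a smooth function of $m_{t,i}$ with mean zero, and this function and its derivative are bounded by $C_T$. An *alternating product* is a matrix

$$
Y=W_0J_1W_1\cdots J_lW_l,
$$

where each $J_j$ is centered and each $W_j$ is $W$ or $\operatorname{off}N$.

**Lemma 4.** *For each fixed $l$, $\mathrm E\|Y\|_4^4=o(n)$. Consequently $\mathrm E|\operatorname{diag}Y|^2=o(n)$.*

*Proof.* We use induction on $l$, with constants allowed to depend on $l$. The case $l=0$ is (18).

Write $Y=Y_j^-J_jY_j^+$. Both $Y_j^-$ and $Y_j^+$ are shorter alternating products of bounded operator norm. The product rule gives

$$
|\nabla Y_{ik}|^2\le C_T\sum_j\big[(Y_j^-\odot Y_j^-)(Y_j^+\odot Y_j^+)\big]_{ik}.
$$

Square this and sum over $i,k$. Lemma 3 and the bound $\|A\odot A\|\le\|A\|^2$ give

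$$
\mathrm E\|Y-\mathrm EY\|_4^4\le C_T\sum_j\mathrm E\|Y_j^-\|_4^4=o(n).
$$

For the mean, write $\mathrm EY=W_0\,\mathrm E[J_1U]$ with $U=Y_1^+$. Factor $U=U_j^-J_jU_j^+$ for $j\ge2$. For a deterministic unit vector $z$, the centering of $J_1$ and Lemma 3 give

$$
\big|\mathrm E[(J_1)_{ii}(Uz)_i]\big|^2\le C_T\operatorname{Var}(Uz)_i\le C_T\sum_{j\ge2}\mathrm E\sum_k(U_j^-)_{ik}^2(U_j^+z)_k^2\le C_T\sum_{j\ge2}\mathrm E\max_k(U_j^-)_{ik}^2 .
$$

Maximize over $z$ separately for each $i$, and then sum over $i$. By Cauchy–Schwarz,

$$
\|\mathrm E[J_1U]\|_F^2\le C_T\sum_{j\ge2}\big(n\,\mathrm E\|U_j^-\|_4^4\big)^{1/2}=o(n).
$$

Hence $\|\mathrm EY\|_4^4\le C_T\|\mathrm EY\|_F^2=o(n)$. The last claim follows from $|\operatorname{diag}Y|^2\le\sqrt n\,\|Y\|_4^2$. ∎

#### A.3.5 The ALO weights along the path

By (10), $\sigma_i^2\ge\kappa S_{ii}^2\ge1/C_T$. Lévy's characterization shows that $B^i=\int dm_i/\sigma_i$ is a Brownian motion for each $i$. Realize the scalar processes as the solutions of $d\bar m_i=\bar g_i\sqrt{\rho_i'}\,dB^i$, and put

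$$
\epsilon_i^2=\mathrm E(m_{t,i}-\bar m_i(t))^2,\qquad\mathcal E(t)=\sum_i\epsilon_i^2 .
$$

The equality $S_{ii}=g_i$ is equivalent to $S_{ii}/(1-D_iS_{ii})=1/c_i$. The first estimate below thus compares the ALO weights of $F$ with the deterministic numbers $1/c_i(t)$.

**Lemma 5.** *For $t\le T$,*

$$
\mathrm E|\operatorname{diag}S-g|^2+\mathrm E|\sigma^2-g^2\rho'|^2\le C_T\,\mathcal E(t)+o(n).
$$

*Proof.* **Step 1: centering.** Fix a small $\epsilon_0>0$ depending only on $L$ and $T$. Put $\tilde g_i=g_i-\mathrm Eg_i+v_i$ if $\epsilon_i\le\epsilon_0$, and $\tilde g_i=v_i$ otherwise. Since $g_i$ is Lipschitz and bounded,

$$
\mathrm E\tilde g_i=v_i,\qquad|\tilde g_i-g_i|+|\mathrm E\tilde g_i^2-\mathrm E\bar g_i^2|\le C_T\epsilon_i .
$$

By Lemma 2, a small enough $\epsilon_0$ ensures that

$$
\tilde g\ge1/C_T,\qquad\tilde D\triangleq1/\tilde g-c\ge-\kappa,\qquad\chi\triangleq\omega-c'\operatorname{Var}(\tilde g)/v^2\ge\kappa/2 .
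$$

With $u=\tilde g/v$, the same lemma gives

$$
|\chi_i-r_i'\,\mathrm Eu_i^2|\le C_T\epsilon_i . \tag{22}
$$

Put $\tilde S=\Sigma(\tilde D)$. By (9), $\|S-\tilde S\|_F^2\le C_T\mathcal E(t)$. It is therefore enough to prove the lemma with $\tilde g,\tilde S$ in place of $g,S$.

**Step 2: expansion.** Define the symmetric matrix $R$ by $\tilde S=\tilde g+uRu$. Then $\|R\|\le C_T$. Let $\tau=(\tilde g-v)/v^2$, which is centered.

We have $\tilde D-w=-\tau/u$ and $v\tau=u-1$. The identity in (9) becomes

$$
\tilde g+uRu=(v+W)+(v+W)\,\tau\,(v+Ru).
$$

After cancellation and transposition, this reads

$$
R=W+W\tau R=W+R\tau W . \tag{23}
$$

Let $Y_l=(W\tau)^lW$ and $R_l=\sum_{j<l}Y_j$. Then $R-R_l=Y_{l-1}\tau R$.

By (16), $\mathrm E[\tau^2]\operatorname{diag}N=\omega-\chi$. Hence

$$
\tau N\tau=(\omega-\chi)+J+\tau(\operatorname{off}N)\tau \tag{24}
$$

for a centered $J$. Insert (24) into $Y_l\,\omega Y_l=Y_{l-1}\tau N\tau Y_{l-1}$. The last two terms produce alternating products, so Lemma 4 applies to them. Also, $\omega-\chi\le(1-\gamma)\omega$ with $\gamma=\kappa/(2L+2\kappa)$. Therefore

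$$
\mathrm E\operatorname{tr}(Y_l\,\omega Y_l)\le(1-\gamma)\,\mathrm E\operatorname{tr}(Y_{l-1}\omega Y_{l-1})+o(n).
$$

For each fixed $l$, we conclude that

$$
\mathrm E\|R-R_l\|_F^2\le C_T(1-\gamma)^ln+o(n), \tag{25}
$$

where $C_T$ does not depend on $l$.

**Step 3: negligible diagonals.** Write $x\approx y$ if $\mathrm E|x-y|^2=o(n)$. We claim that, for every centered $J$,

$$
\operatorname{diag}A\approx0\quad\text{for}\quad A\in\{R,\ RJR,\ R\tau\operatorname{off}N,\ R\tau(\operatorname{off}N)\tau R\}. \tag{26}
$$

With $R_l$ in place of $R$, each of these matrices is a finite sum of alternating products, and Lemma 4 applies.

To estimate the effect of this replacement, expand $R_l=R-(R-R_l)$ and use $\sum_i|(AB)_{ii}|\le\|A\|_F\|B\|_F$. By (25), the diagonal changes by at most $C_T(1-\gamma)^{l/2}n+o(n)$ in expected $\ell_1$ norm. Since $l$ is arbitrary, $\mathrm E\sum_i|A_{ii}|=o(n)$. The entries of $A$ are bounded, so (26) follows.

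**Step 4: conclusion.** The case $A=R$ gives $\operatorname{diag}\tilde S\approx\tilde g$.

Next, (23) gives $R\omega R=(I+R\tau)N(I+\tau R)$. Expand this product and apply (24) and (26) to obtain

$$
\operatorname{diag}(R\omega R)\approx\operatorname{diag}N+\operatorname{diag}\big(R(\omega-\chi)R\big).
$$

Thus $\operatorname{diag}(R\chi R)\approx v^2c'$. Another use of (26) gives

$$
\operatorname{diag}(\tilde Sr'\tilde S)\approx\tilde g^2r'+u^2\operatorname{diag}\big(R\,r'\mathrm E[u^2]\,R\big).
$$

By (22), replacing $r'\mathrm E[u^2]$ by $\chi$ changes the right side by a vector of squared norm at most $C_T\mathcal E(t)$. The resulting vector is $\approx\tilde g^2r'+u^2v^2c'=\tilde g^2\rho'$. ∎

By Itô's isometry, the lower bound on $\sigma_i$, and Lemma 5,

$$
\mathcal E'(t)=\mathrm E\big|\sigma-\bar g\sqrt{\rho'}\big|^2\le C_T\mathcal E(t)+o(n).
$$

Since $\mathcal E(0)=0$, Gronwall's inequality gives $\mathcal E(t)=o(n)$. Returning to Lemma 5, we obtain

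$$
\mathcal E(t)+\mathrm E|\operatorname{diag}S-g|^2+\mathrm E|\zeta|^2+|\mathrm Eg-v|^2=o(n). \tag{27}
$$

#### A.3.6 Comparison with the exact conditional mean

Put $\Delta_t=M(\theta_t,t)-m_t$.

**Lemma 6.** *Uniformly on bounded time intervals, $\mathrm E|\Delta_t|^2=o(n)$ and $\mathrm E|M_t^*-m_t|^2=o(n)$.*

*Proof.* We first bound $\Delta_T$. Let $\langle\cdot\rangle$ denote expectation under the posterior tilted by $(\theta_T,r(T))$. Integration by parts gives

$$
\langle\beta\rangle+X^\top\big(rM+\langle\dot\ell(f)\rangle\big)=X^\top\theta .
$$

In (21), write $a-cm=rm+(a-\rho m)$. The number $a_i-\rho_im_i$ is the mean of $\dot\ell_i$ under a law with mean $m_i$ and variance $g_i$.

Both $g_i$ and $\Gamma_{ii}$ are at most $1/(\kappa(1+T))$, and $\dot\ell_i$ is $L$-Lipschitz. Subtracting the two equations therefore gives

$$
\langle\beta\rangle-b+X^\top\big(r\Delta+\dot\ell(M)-\dot\ell(m)+\xi\big)=0,\qquad\max_i|\xi_i|\le C(1+T)^{-1/2}.
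$$

By convexity, $\dot\ell(M)-\dot\ell(m)=\bar d\Delta$ for some $\bar d\ge0$. Since $\Delta=X(\langle\beta\rangle-b)$, we get $\Delta_T=-\Sigma(r+\bar d)\xi$. Then (10) gives

$$
|\Delta_T|\le C\sqrt n\,(1+T)^{-3/2}. \tag{28}
$$

Now differentiate the equation in (13) with respect to $\theta$ and apply Itô's formula. This gives $dM(\theta_t,t)=\Gamma(d\theta-r'M\,dt)$. Since $m$ is a martingale,

$$
\Delta_t=\mathrm E\Big[\Delta_T+\int_t^T\Gamma(r'\Delta_s-\zeta_s)\,ds\ \Big|\ \mathcal F_t\Big],
$$

where $\mathcal F_t$ is the filtration of $B$. By (13) and Lemma 2, at time $s$,

$$
\|\omega^{1/2}\Gamma r'\omega^{-1/2}\|\le\max_i\frac{\omega_i}{r_i+\kappa}\le\frac1{1+s}+\frac{L}{\kappa(1+s)^2}.
$$

The integral of the right side over $[0,T]$ is at most $\log(1+T)+C$. Apply Gronwall's inequality backward in time to $(\mathrm E|\omega^{1/2}\Delta_t|^2)^{1/2}$. With (27) and (28), it gives

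$$
\sup_{t\le T}(\mathrm E|\Delta_t|^2)^{1/2}\le C\sqrt n\,(1+T)^{-1/2}+o(\sqrt n).
$$

The processes do not depend on $T$, and $T$ is arbitrary. This proves the first claim.

For the second, drive (14) and (20) by the same Brownian motion. Then

$$
(\theta^*-\theta)'=r'\big(M(\theta^*,t)-M(\theta,t)\big)+r'\Delta-\zeta .
$$

By (13), $M$ is $1/\kappa$-Lipschitz in $\theta$. Gronwall's inequality gives $\mathrm E|\theta^*_t-\theta_t|^2=o(n)$, and the second claim follows. ∎

#### A.3.7 Completion of the proof

**Marginals.** The law of $M^*_{T,i}$ is within squared $W_2$ distance $\mathrm E(\Gamma^*_T)_{ii}\le C/(1+T)$ of $\pi_i$. The law of $\bar m_i(T)$ is within squared $W_2$ distance $v_i(T)\le C/(1+T)$ of $\nu_i$. Lemma 6 and (27) give $\mathrm E|M_T^*-\bar m(T)|^2=o(n)$. Hence

$$
\sum_iW_2^2(\pi_i,\nu_i)\le Cn/(1+T)+o(n).
$$

Since $T$ is arbitrary, this proves (5).

**Mean.** Integration by parts gives $\mathrm E_\pi\beta=-X^\top\mathrm E_\pi\dot\ell(f)$. Comparing with (4),

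$$
|\mathrm E_\pi\beta-\hat b|^2\le L^3\sum_iW_2^2(\pi_i,\nu_i)=o(n).
$$

**Covariance.** Apply Itô's isometry to $M^*-m$. By Lemma 6,

$$
\int_0^t\mathrm E\|\Gamma^*_s-S_s\|_F^2\,ds=o(n).
$$

For $s\le1$, the law of total variance gives $\|\Gamma_0^*-\mathrm E\Gamma_s^*\|=\|\operatorname{Cov}M_s^*\|\le Cs$. By (9) and (19), $\mathrm E\|S_s-S_0\|_F^2\le Csn$. Also $S_0=\Sigma(\lambda)$. Averaging over $s\in[0,t]$, with $t>0$ fixed but arbitrarily small, gives

$$
\|\operatorname{Cov}_\pi(f)-\Sigma(\lambda)\|_F^2=o(n).
$$

Let $A=\operatorname{Cov}_\pi(\beta)-\hat V$, so that $\|XAX^\top\|_F^2=o(n)$. For $\alpha>0$, let $\Pi$ project onto the right singular vectors of $X$ with singular values above $\alpha$. Then

$$
\|\Pi A\Pi\|_F\le\alpha^{-2}\|XAX^\top\|_F=o(\sqrt n).
$$

Each of the two covariances $V$ satisfies $0\preceq I-V\preceq LX^\top X$ and $I-V\preceq I$. Thus $A$ has rank at most $n$, and $\|A(I-\Pi)\|\le C\alpha$. It follows that $\|A-\Pi A\Pi\|_F\le C\alpha\sqrt n$. Since $\alpha$ is arbitrary, (6) follows.

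**Marginal likelihood.** Let $\Phi_t=\Phi(\theta_t,t)$ and $F_t=F(b_t,\theta_t,t)$. By (16),

$$
\partial_tF=\tfrac12\sum_i\big[-r_i'(m_i^2+g_i)+c_i'(v_i-g_i)\big].
$$

Along the path, $\nabla_bF=0$, and the second-order Itô terms of $F$ sum to $\frac12\sum_ir_i'S_{ii}$. By (13), the drift of $\Phi_t$ is $M^\top(r'm+\zeta)-\frac12M^\top r'M$. Therefore

$$
\frac d{dt}\mathrm E(\Phi_t-F_t)=\mathrm E\Big[\Delta^\top\zeta-\tfrac12\Delta^\top r'\Delta-\tfrac12\sum_i\big\{r_i'(S_{ii}-g_i)+c_i'(v_i-g_i)\big\}\Big].
$$

This is $o(n)$ by (27) and Lemma 6.

It remains to compare $\Phi_T$ with $F_T$. Let

$$
Q=\max_b\Big\{\theta^\top Xb-\tfrac12|b|^2-\sum_i\big[\ell_i(x_i^\top b)+\tfrac12r_i(x_i^\top b)^2\big]\Big\}-\tfrac12\log\det(I+X^\top wX).
$$

The negative Hessian of the expression in braces lies between $I+X^\top rX$ and $I+X^\top(r+L)X$. So does $I+X^\top wX$. The log-determinants of the two bounding matrices differ by at most $L\operatorname{tr}\Sigma(r)\le Cn/(1+T)$. Bounding the integrand of $\Phi_T$ between two Gaussians gives

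$$
|\Phi_T-Q|\le Cn/(1+T).
$$

The same bound in one dimension, followed by a Legendre transform, gives

$$
\psi_i(m,\rho)=\ell_i(m)+\tfrac12\rho m^2-\tfrac12\log(2\pi/\rho)+O(L/\rho)
$$

uniformly in $m$. Also $|\log(v_i\rho_i)|\le L/\rho_i$. Since $b_T$ maximizes $F$, we obtain $|F_T-Q|\le Cn/(1+T)$.

Finally, $\Phi_0=\log Z$ and $F_0=\log Z_{\rm EP}$. Thus

$$
|\log Z-\log Z_{\rm EP}|\le Cn/(1+T)+o(n).
$$

This proves (7) and completes the proof of Theorem 1. ∎

### A.4 Proof of Corollary 1

By (5) and Markov's inequality, it suffices to prove the following. Along any sequence of sites with $|\dot\ell_i(\hat m_i)|$ bounded and $W_2(\pi_i,\nu_i)\to0$, we have $\mathrm{TV}(\pi_{/i},q_{/i})\to0$.

Translate the variable so that $\hat m_i=0$, and normalize $\ell_i(0)=0$. By (4), $h_i$ is bounded. By (10), $c_i$ stays in a compact subset of $(0,\infty)$. Every subsequence thus has a further subsequence along which $(h_i,c_i)\to(h,c)$ and $\ell_i$ converges locally uniformly. Along it, $\nu_i$ and $\pi_i$ converge weakly to the same law, which has a positive density.

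Weak convergence of log-concave laws to a law with a density implies almost everywhere convergence of the densities [7, Proposition 2]. Hence $\pi_i(z)e^{\ell_i(z)}$ converges almost everywhere to a positive multiple of $e^{hz-cz^2/2}$.

These functions are proportional to the densities of $\pi_{/i}$, so they are log-concave by Prékopa's theorem. Their logarithms therefore converge locally uniformly, and concavity gives a common exponential majorant. Dominated convergence now gives convergence in total variation after normalization. ∎

### A.5 Proof of Theorem 2

**(a) implies (b).** Enlarge $L$ so that Assumption 2 holds. By (8) and (17),

$$
\|\operatorname{off}(H(I+tH)^{-1})\|_4^4=o(n),
$$

uniformly over $t\in[0,1]$, losses and fixed points. The difference quotients of order $k-1$ of this matrix function at $t=0$ converge in operator norm to $(-1)^{k-1}(k-1)!\,H^k$, uniformly over $0\preceq H\preceq I$. Hence $\mathfrak d_k\to0$ uniformly, for each $k$. Theorem 1 gives (b) and the final assertion.

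**(b) implies (a).** Take any sequence $\lambda\in[0,L']^n$. Adding a constant $\alpha>0$ to $\lambda$ changes $\Sigma(\lambda)$ by at most $L^2\alpha$ in operator norm. We may therefore assume that $\lambda\ge\alpha$. Constants below may depend on $L'$. Let $v=\operatorname{diag}\Sigma(\lambda)$, and let $P=v^{-1/2}\Sigma(\lambda)v^{-1/2}$ be the correlation matrix.

For small $s>0$, put $U(z)=s\cos z+\gamma_sz^2/2$. Choose $\gamma_s$ so that the law $\nu\propto e^{-z^2/2-U(z)}$ has variance one. The implicit function theorem gives $\gamma_s=se^{-1/2}+O(s^2)$.

For small enough $s$, the losses

$$
\ell_i(x)=\lambda_ix^2/2+U(x/\sqrt{v_i})
$$

are convex and have uniformly bounded curvature. By construction, $(0,\lambda)$ is an EP fixed point for them.

Under the posterior, $z=v^{-1/2}f$ has law proportional to $e^{-\sum_iU(z_i)}\,\mathrm N(0,P)(dz)$. Let $G=\dot U(z)^\top(\operatorname{off}P)\,\dot U(z)$. Gaussian integration by parts gives

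$$
\mathrm E_\pi G=\sum_i\mathrm E_\pi\big[\ddot U(z_i)-z_i\dot U(z_i)-\dot U(z_i)^2\big].
$$

The function in brackets has mean zero under $\nu$, and its derivative grows at most linearly. Hence (b) gives $\mathrm E_\pi G=o(n)$ for each fixed $s$.

The law $\pi$ is $1$-strongly log-concave. By the transportation and log-Sobolev inequalities [1, 14], $W_2^2(q,\pi)$ is at most the relative Fisher information of $q$ with respect to $\pi$. Thus

$$
W_2^2(q,\pi)\le\mathrm E_q|X^\top v^{-1/2}\dot U(z)|^2\le Cs^2n .
$$

Since $\dot U$ is $Cs$-Lipschitz and vanishes at zero, $|\mathrm E_\pi G-\mathrm E_qG|\le Cs^3n$.

Under $q$ we have $\mathrm E[\sin z_i\sin z_j]=e^{-1}\sinh P_{ij}$ and $\mathrm E[z_i\sin z_j]=e^{-1/2}P_{ij}$. Therefore

$$
\mathrm E_qG=\frac{s^2}{e}\sum_{i\ne j}P_{ij}(\sinh P_{ij}-P_{ij})+O(s^3n)\ge\frac{s^2}{6e}\|\operatorname{off}P\|_4^4-Cs^3n .
$$

Combining these estimates gives $\|\operatorname{off}P\|_4^4\le Csn+o(n)$. Since $s$ is arbitrary and $v\le L$, (8) follows. ∎

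### A.6 Proof of Theorem 3

A standard net argument [30] gives $\|X\|\le C$ with probability tending to one. We work on this event. By polynomial approximation of $x\mapsto1/(1+x)$, it suffices to show that, for each fixed $k\ge0$,

$$
\sup_{d\in[0,1]^n}\|\operatorname{off}A(d)\|_4^4=o_p(n),\qquad A(d)\triangleq X(X^\top dX)^kX^\top .
$$

Constants below may depend on $k$.

Fix $\varepsilon\in(0,1)$. There is a deterministic grid of at most $(C/\varepsilon)^n$ points $d$ whose matrices approximate every $A(d)$ within $\varepsilon$ in operator norm. Fix a grid point and an integer $s$.

Suppose that $|A_{ij}|>\varepsilon$ for $s$ disjoint pairs $\{i,j\}$. Let $\mathcal I$ be the union of these pairs, and let $X_{\mathcal I}$ consist of the corresponding rows. Split

$$
X^\top dX=G+X_{\mathcal I}^\top d_{\mathcal I}X_{\mathcal I},
$$

where $G$ depends only on the other rows.

The block $A_{\mathcal I\mathcal I}$ is a sum of $2^k$ products of $d_{\mathcal I}$ and the matrices $Y^{(j)}=X_{\mathcal I}G^jX_{\mathcal I}^\top$, $0\le j\le k$. All factors have bounded norm. If each $Y^{(j)}$ is replaced by its diagonal part, the sum becomes diagonal. Hence

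$$
\varepsilon\sqrt s\le\|\operatorname{off}A_{\mathcal I\mathcal I}\|_F\le C\max_j\|\operatorname{off}Y^{(j)}\|_F . \tag{29}
$$

For a fixed set $\mathcal I$, condition on the other rows and reveal those in $\mathcal I$ one at a time. Let $X_{<i}$ contain the rows of $\mathcal I$ revealed before $x_i$. Then

$$
\|\operatorname{off}Y^{(j)}\|_F^2=2\sum_{i\in\mathcal I}|X_{<i}G^jx_i|^2 .
$$

On the event $\|X_{<i}G^j\|\le C$, which does not involve $x_i$, the vector $X_{<i}G^jx_i$ is conditionally sub-Gaussian with variance proxy $C/n$. Its dimension is at most $2s$. Therefore

$$
\mathrm E\big[\exp(\gamma n|X_{<i}G^jx_i|^2)\,\big|\,\text{past}\big]\le2^{s}
$$

for some $\gamma>0$ that does not depend on $s$. Multiplying these bounds and applying Markov's inequality, the probability that $\|X\|\le C$ and (29) holds is at most $C\exp(Cs^2-\varepsilon^2sn/C)$.

Choose $s=s(\varepsilon,k,L)$ so large that this bound tends to zero after summing over the grid and over the at most $n^{2s}$ sets $\mathcal I$. With probability tending to one, no grid point then has $s$ such pairs.

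On that event, a maximal family of disjoint pairs shows that all off-diagonal entries larger than $\varepsilon$ in absolute value lie in at most $2s$ rows and the corresponding columns. Thus

$$
\|\operatorname{off}A\|_4^4\le\varepsilon^2\|A\|_F^2+4s\|A\|^4\le C\varepsilon^2n+Cs .
$$

The same bound, with a larger $C$, holds off the grid. Since $\varepsilon$ is arbitrary, (8) holds in probability.

Assumption 1 holds with probability tending to one after enlarging $L$. As in the first part of Section A.5, $\mathfrak d_k\to0$ in probability, uniformly over losses and fixed points. Theorem 1 completes the proof. ∎
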